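\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,parskip,hyperref}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{examps}[theorem]{Examples}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
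\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Sub-Laplacians with nonzero index on Carnot manifolds of every step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a sum of squares of horizontal vector fields, perturbed by a first order term with matrix coefficients, can have nonzero Fredholm index on Carnot manifolds of any step. This answers a question of Goffeng and Helffer. For generic structures of step three and rank at least three, for free metabelian structures of rank at least three and any step, and for the flag manifold of $SL_4(\R)$, the only obstruction is the parity of the homogeneous dimension.
\end{abstract}

\section*{Introduction}

Consider a closed connected manifold $M$ and a proper subbundle $H^1\subset TM$ with a Euclidean metric. Suppose that, for each $i$, the brackets of length at most $i$ of sections of $H^1$ span a subbundle $H^i$, and that $H^r=TM$ for some $r$. Then $M$ is called a Carnot manifold, and the least such $r$ is its step. The quotients $\fg_i=H^i/H^{i-1}$ are the layers of a bundle $\fg$ of graded nilpotent Lie algebras, the osculating algebras. The number $Q=\sum_i i\dim\fg_i$ is the homogeneous dimension.

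The basic operators of this geometry are the \emph{sub-Laplacians}
\[
D_\gamma=\nabla_H^*\nabla_H-\sqrt{-1}\sum_l\gamma_l\nabla_{Y_l},\qquad Y_l\in\Gamma(H^2),\quad \gamma_l\in\Gamma(\End E).
\]
Here $E$ is a Hermitian bundle with connection $\nabla$, and $\nabla_H$ is the restriction of $\nabla$ to $H^1$. Up to terms of lower order in the filtered calculus, $D_\gamma$ depends only on $\gamma=\sum Y_l\otimes\gamma_l\in\Gamma(\fg_2\otimes\End E)$. These operators go back to Folland and Stein \cite{FS} and to Rothschild and Stein \cite{RS}. One calls $D_\gamma$ $H$-elliptic if its principal symbol and that of its adjoint satisfy the Rockland condition, that is, are injective in all nontrivial irreducible representations of the osculating groups. It is then hypoelliptic and Fredholm \cite{HN,DH1}, and has a class $[D_\gamma]$ in the $K$-homology group $K_0(M)$.

On contact manifolds the index of $D_\gamma$ was computed by van Erp \cite{vE} and by Baum and van Erp \cite{BvE}, and it is often nonzero. Goffeng and Kuzmin \cite{GK} treated polycontact manifolds, which also have step two. For an arbitrary filtration, Mohsen \cite{Mo1} proved an index theorem for all $H$-elliptic differential operators; see also \cite{Ew2}. He later extended it to singular filtrations, with examples of nonzero index whose osculating groups are commutative away from a hypersurface \cite{Mo2}.

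These theorems do not say whether sub-Laplacians have any index theory beyond step two. Goffeng and Helffer \cite{GH} asked exactly this. Their results all go in the negative direction. For instance, the index vanishes if $r>2$ and $\dim\fg_2=1$. Two things make examples hard to find.
\begin{enumerate}
\item In step two the Rockland condition is read off from the spectrum of a harmonic oscillator. In higher step one meets anharmonic oscillators which do not commute with the term containing $\gamma$.
\item The coefficient $\gamma$ involves only $\fg_2$, and does so linearly, whereas the index is governed by representations which are nontrivial on the last layer.
\end{enumerate}
We prove that the answer is nevertheless positive. Recall that a Lie algebra is metabelian if its commutator algebra is commutative. Every algebra of step three is metabelian.

\begin{maintheorem}
Let $M$ be a Carnot manifold, with any metric on $H^1$. Suppose that at one point the osculating algebra $\fg$ is of one of the following types.
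\begin{enumerate}
\item[(a)] It has step two, and the form $\eta([\cdot,\cdot])$ on $\fg_1$ is nondegenerate for some $\eta\in\fg_2^*$.
\item[(b)] It is metabelian, $\fg_2=\Lambda^2\fg_1$, and for some $\zeta\in\fg_3^*$ the map $\fg_1\to\fg_2^*$, $X\mapsto\zeta([X,\cdot])$, is injective.
\item[(c)] It is the algebra $\mathfrak n(4)$ of strictly upper triangular $4\times4$ matrices.
\end{enumerate}
If $Q$ is odd, every $H$-elliptic sub-Laplacian on $M$ has index zero. If $Q$ is even, every even integer is the index of an $H$-elliptic sub-Laplacian on $M$. If moreover $M$ is a nilmanifold with its invariant structure, every element of $2K_0(M)$ is the class of such an operator. In case (a) the same holds for every integer and for all of $K_0(M)$.
\end{maintheorem}

Type (b) contains the free metabelian algebras on at least three generators of any step $r\geq3$. So there are examples in every step, and on the corresponding nilmanifolds sub-Laplacians generate rational $K$-homology, as Dirac operators do in Riemannian geometry. Type (b) also contains the generic algebra of step three and rank at least three. The smallest of these examples have dimension seven. In step two we show that (a) is necessary as well as sufficient.

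Type (c) is the osculating algebra of the manifold of complete flags in $\R^4$, where $Q=10$. Our result thus contradicts part (3) of the vanishing theorem in the arXiv version of \cite{GH}, which asserts that the index is zero there for bundles of any rank. Parts (1) and (2) of that theorem are not affected.

The proof does not attempt to describe the $H$-elliptic $\gamma$. Let $\Delta$ be the sum of squares on an osculating group, and let $\cA$ be the $C^*$-algebra generated by the operators $\Delta^{-1/2}Y\Delta^{-1/2}$ with $Y\in\fg_2$. A sub-Laplacian is a linear pencil in these generators. Higman's linearisation trick \cite{Hi}, familiar from the Atiyah--Bott proof of periodicity \cite{AB}, turns any matrix polynomial into such a pencil. It follows that on \emph{every} Carnot manifold the classes of sub-Laplacians form the image of $K_1(\cA)$ in $K_0(M)$.

In step two, $\cA$ is commutative. In cases (b) and (c) we show that it is instead very large: a generic representation of the group can be recovered, up to dilation, from its restriction to $\cA$. In case (b) such a representation is a polynomial magnetic field on $\R^n$. The algebra $\cA$ remembers the field and a conformally flat metric, and Liouville's theorem on conformal maps leaves only the symmetry $x\mapsto-x$. This symmetry accounts for both the parity condition and the factor $2$.

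The problem remains open for general osculating algebras, in particular for free nilpotent algebras of step at least four. Also, our coefficients $\gamma$ come from an approximation argument, and we give no bound on the rank of $E$.

The paper has the following parts.
\begin{enumerate}
\item Section \ref{s:pencil} identifies the classes of sub-Laplacians and reduces the existence problem to a single group.
\item Section \ref{s:generic} gives an algebraic criterion for a nonzero index.
\item Section \ref{s:sep} verifies the criterion in cases (b) and (c).
\item Section \ref{s:index} treats step two, proves the Main Theorem and gives examples.
\item Appendix \ref{s:app} states the facts on symbols that we take from the literature.
\end{enumerate}

\section*{Notation}
\begin{itemize}
\item A Carnot group $G$ is a simply connected noncommutative Lie group whose Lie algebra $\fg=\oplus_{i=1}^r\fg_i$ is graded and generated by $\fg_1$, together with a metric on $\fg_1$. We take $\fg_r\neq0$.
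\item For $\lambda\in\R^*$, the dilation $\alpha_\lambda$ is $\lambda^i$ on $\fg_i$. It acts on linear forms by composition. We put $\R_+=\,]0,\infty[$.
\item $X_1,\dots,X_n$ is an orthonormal basis of $\fg_1$, and $\Delta=-\sum X_j^2\in\cU(\fg)$. For $W\in\fg$ we put $\widehat W=-\sqrt{-1}\,W$.
\item For $\eta\in\fg_2^*$, the skew endomorphism $\omega_\eta$ of $\fg_1$ is defined by $\langle\omega_\eta X,X'\rangle=\eta([X,X'])$.
\item Representations of $G$ are unitary, on separable Hilbert spaces. We often omit the name of the representation. The algebra of compact operators is $\cK$.
\end{itemize}

\section{Sub-Laplacians as linear pencils}\label{s:pencil}

\paragraph{The pencil.} Let $G\to X$ be a smooth bundle of Carnot groups over a manifold. The fibres need not be isomorphic, and $X$ may be a point. Let $\Sigma(G)$ be the $C^*$-algebra of principal symbols of order zero and
\[
\partial:K_{*+1}(\Sigma(G))\to K_*(C^*G)
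\]
the boundary map; see Appendix \ref{s:app}. For $Y\in\Gamma_c(\fg_2)$ put
\[
k_Y=\Delta^{-1/2}\,\widehat Y\,\Delta^{-1/2}.
\]
This is a self-adjoint element of $\Sigma(G)$. We denote by $\cA(G)$ the $C^*$-algebra generated by all the $k_Y$. It is fixed pointwise by $\alpha_{-1}$. For $\gamma=\sum Y_l\otimes\gamma_l$ we write $k_\gamma=\sum k_{Y_l}\otimes\gamma_l$.

When $G$ is the osculating bundle of $M$, the principal symbol of $D_\gamma$ is $\Delta^{1/2}(1+k_\gamma)\Delta^{1/2}$. By (A4), $D_\gamma$ is $H$-elliptic if and only if $1+k_\gamma$ is invertible, and in that case
\begin{equation}\label{e:index}
[D_\gamma]=\mathrm{PD}\big(\partial[1+k_\gamma]\big),\qquad
\Ind(D_\gamma)=\Ind_{AS}\Ind_G^{-1}\big(\partial[1+k_\gamma]\big).
\end{equation}
Here $\Ind_G:K^0(\fg^*)\to K_0(C^*G)$ is the Connes--Thom isomorphism, $\Ind_{AS}$ is the Atiyah--Singer index map, and $\mathrm{PD}:K_0(C^*G)\to K_0(M)$ is an isomorphism.

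\begin{theorem}\label{t:lin}
Every element of $K_1(\cA(G))$ is the class of an invertible element $1+k_\gamma$, for some $N$ and some $\gamma\in\Gamma_c(\fg_2\otimes M_N(\C))$.
\end{theorem}
\begin{proof}
Represent the class by an invertible $u=1+c$ with $c\in M_N(\cA(G))$. Invertibility is an open condition, so we may assume that $c$ is a finite sum of monomials $k_{Y_1}\cdots k_{Y_l}\otimes B$, with $l\geq1$ and $B\in M_N(\C)$. Suppose that the maximal length $l$ is at least $2$. Write one monomial of this length as $vw$, where $v$ and $w$ are monomials of lengths $l-1$ and $1$, and write $u=u'+vw$. Then
\[
\begin{pmatrix}u'&v\\-w&1\end{pmatrix}=
\begin{pmatrix}1&v\\0&1\end{pmatrix}
\begin{pmatrix}u&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-w&1\end{pmatrix}.
\]
So the left side is invertible and has the same class as $u$. It is again the identity plus a sum of monomials, with one fewer of length $l$. After finitely many steps all monomials have length one.
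\end{proof}

\begin{cor}\label{c:group}
On any Carnot manifold, the classes of $H$-elliptic sub-Laplacians form a subgroup of $K_0(M)$, namely the image of $K_1(\cA(G))$ under $\mathrm{PD}\circ\partial$.
\end{cor}
\begin{proof}
Use \eqref{e:index} and Theorem \ref{t:lin}. If $E$ is not trivial, add a complementary bundle and extend $\gamma$ by zero.
\end{proof}

\paragraph{Parity.} The following obstruction is known; it also follows from the heat expansion of \cite{DH2}.

\begin{prop}\label{p:parity}
If $Q$ is odd, every $H$-elliptic sub-Laplacian has index zero.
\end{prop}
\begin{proof}
The class $\Ind_G^{-1}\partial[1+k_\gamma]\in K^0(\fg^*)$ is fixed by $\alpha_{-1}$. This map covers the identity of $M$ and has determinant $(-1)^Q$ on the fibres. The Atiyah--Singer index is the integral over $\fg^*\cong T^*M$ of the Chern character times a class on $M$. It therefore equals $(-1)^Q$ times itself.
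\end{proof}

\paragraph{Reduction to one group.} Let $G$ be a single Carnot group of dimension $d$. The Connes--Thom isomorphism gives $K_d(C^*G)\cong\Z$ and $K_{d+1}(C^*G)=0$. Define the integer $\nu(G)\geq0$ by
\[
\partial\big(K_{d+1}(\cA(G))\big)=\nu(G)\,\Z .
\]

\begin{prop}\label{p:local}
\begin{enumerate}
\item Let $x\in M$. Every multiple of $\nu(G_x)$ is the index of an $H$-elliptic sub-Laplacian on $M$.
\item If $M$ is a nilmanifold of $G$, every element of $\nu(G)K_0(M)$ is the class of an $H$-elliptic sub-Laplacian.
\end{enumerate}
\end{prop}
\begin{proof}
For the trivial bundle $X\times G$, the algebra of the pencil is $C_0(X)\otimes\cA(G)$. Exterior product with a generator of $K_d(C^*G)$ is an isomorphism $K^d(X)\to K_0(C_0(X)\otimes C^*G)$, and $\partial$ commutes with exterior products up to sign. Together with Corollary \ref{c:group}, this proves part 2.

For part 1 take $X=\R^d$. Theorem \ref{t:lin} gives a compactly supported $\gamma(y)$, $y\in\R^d$, such that $1+k_\gamma$ is invertible on $\R^d\times G_x$ and its class in $K_0(C_0(\R^d)\otimes C^*G_x)\cong\Z$ is $\nu(G_x)$. Identify a neighbourhood of $x$ with $\R^d$, with $x$ at the origin. Trivialise $\fg$ there as a graded vector bundle, isometrically on $\fg_1$.

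We now use a deformation, as in \cite[Section 2]{Mo1}. Consider the bundle of groups over $\R^d\times[0,1]$ with fibre $G_{ty}$ at $(y,t)$, and use the coefficient $\gamma(y)$ for all $t$. By (A1) and compactness of the support of $\gamma$, the element $1+k_\gamma$ is invertible for $t$ in some interval $[0,\epsilon]$. The Connes--Thom isomorphism commutes with restriction. So the resulting class in $K^0(T^*\R^d)\cong\Z$ is the same at $t=0$ and at $t=\epsilon$.

At $t=\epsilon$ we have the symbol of the sub-Laplacian on $M$ with coefficient $\gamma(\,\cdot\,/\epsilon)$, extended by zero. Since $\Ind_{AS}$ sends a generator of $K^0(T^*\R^d)$ to $\pm1$, its index is $\pm\nu(G_x)$. Corollary \ref{c:group} gives all multiples.
\end{proof}

\section{Generic representations of the pencil}\label{s:generic}

In this section $G$ is a single Carnot group, and $\fa$ is a graded commutative ideal containing $[\fg,\fg]$. We write $\cA=\cA(G)$ and $\Sigma=\Sigma(G)$.

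\paragraph{Ideals over $\fa^*$.} Choose a complement $\fp\subset\fg_1$ of $\fa$ in $\fg$, and let $p=\dim\fp$. The group $G$ acts on $\fa^*$ through $\fg/\fa$. The orbit of $\xi$ is closed and consists of the points
\[
\xi_x=\xi\circ e^{\ad x},\qquad x\in\fp.
\]
The restriction of a representation of $G$ to $\exp\fa$ has a spectral measure on $\fa^*$. We call its support the \emph{spectrum} of the representation. The spectrum of an irreducible representation is one orbit.

Let $O\subset\fa^*\setminus\{0\}$ be open and invariant under $G$ and under positive dilations. We denote by $I_O\subset C^*G$ and $\Sigma_O\subset\Sigma$ the ideals of elements that vanish in every irreducible representation with spectrum outside $O$. The next lemma is close to the localised Connes--Thom isomorphism of \cite{Mo2}.

\begin{lem}\label{l:bott}
Suppose that $O$ is homeomorphic to a Euclidean space and that some element of $\fg_r$ vanishes nowhere on $O$. Suppose that a family of representations $\pi_v\circ\alpha_t$, with $t\in\R_+$ and $v$ in an open ball $V$, identifies $I_O$ with $C_0(\R_+\times V,\cK)$. Let $j:C_0(V)\to\Sigma_O$ be a $*$-homomorphism such that $\pi_v(j(\phi))=\phi(v)P(v)$, where each $P(v)$ is a projection of rank one. Then
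\[
\partial\circ j_*:K_{*+1}(C_0(V))\to K_*(C^*G)
\]
is an isomorphism.
\end{lem}
\begin{proof}
The algebra $C^*G$ is obtained from $C_0(\fa^*)$ by $p$ successive crossed products by $\R$. The same operations turn $C_0(O)$ into $I_O$. The inclusion $C_0(O)\subset C_0(\fa^*)$ is an isomorphism in $K$-theory. By naturality of Connes's Thom isomorphism \cite{Co}, so is $I_O\subset C^*G$.

The field $P$ is strongly continuous, because $j(\phi)$ is a multiplier of $I_O$. Having rank one, it is norm continuous. Let $\chi$ be as in (A1), and let $\phi\in C_c(V)$. The lift $j(\phi)\chi(\Delta)$ of $j(\phi)$ has the value
\[
\phi(v)P(v)\,\chi\big(t^2\pi_v(\Delta)\big)
\]
at $\pi_v\circ\alpha_t$, and vanishes in all other irreducible representations. The elements $1-\chi(t^2\Delta)$ lie in $C^*G$ and form an approximate unit as $t\to0$. So this value tends to $0$ as $t\to0$. As $t\to\infty$, the central character tends to infinity, so the value tends to $\phi(v)P(v)$. Both limits are uniform in $v$.

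Hence the lift agrees modulo $I_O$ with the field $\chi(t)\phi(v)P(v)$. It follows that $f\mapsto f(t,v)P(v)$ is a morphism from the extension
\[
0\to C_0(\R_+\times V)\to C_0(\,]0,\infty]\times V)\to C_0(V)\to0
\]
to the extension \eqref{e:ext}, equal to $j$ on the quotients. The boundary map of the displayed extension is an isomorphism, since its middle term is contractible. On the ideals, the morphism is the inclusion of a rank one corner of $I_O$ followed by $I_O\subset C^*G$. Both are isomorphisms in $K$-theory.
\end{proof}

\paragraph{An algebraic model of the pencil.} From now on in this section, assume $p\geq2$. Identify $\cU(\fa)$ with the polynomials on $\fa^*$, so that $\widehat W$ is the function $\xi\mapsto\xi(W)$. The commutators $\partial_jf=[X_j,f]$ are then the derivatives along the orbits. They commute with each other. We put $\nabla f=(\partial_1f,\dots,\partial_nf)$.

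Fix a nonzero $a\in\widehat{\fg}_2$. Since $\ad a$ is locally nilpotent, we may form the localisation $\cU(\fg)[a^{-1}]$. Let $\cB$ be its unital subalgebra generated by the elements
\[
a^{-1}q,\qquad q\in\R\Delta+\widehat{\fg}_2,
\]
and let $\cB_0=\cB\cap\cU(\fa)[a^{-1}]$. The elements of $\cB_0$ are dilation invariant functions on $\{a\neq0\}$. The antilinear anti-automorphism $\beta\mapsto a^{-1}\beta^*a$ fixes the generators of $\cB$. Hence $\cB_0$ is stable under complex conjugation. For $f,g\in\cB_0$ we have
\begin{align}
L_f&:=-\tfrac12[a^{-1}\Delta,f]=a^{-1}\sum_j(\partial_jf)X_j+\tfrac12a^{-1}\sum_j\partial_j^2f\ \in\cB,\label{e:Lf}\\
\Gamma_a(f,g)&:=[L_f,g]=a^{-1}\sum_j\partial_jf\,\partial_jg\ \in\cB_0.\label{e:Gamma}
\end{align}

\begin{dfn}
The group $G$ is \emph{separating} if one can choose $\fa$, $a$, and a nonzero polynomial $\rho$ on $\fa^*$, divisible by $a$ and homogeneous for the dilations, such that the following holds whenever $\rho(\xi)\neq0$.
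\begin{enumerate}
\item[(S1)] There are real $f_1,\dots,f_p\in\cB_0$ for which $x\mapsto(f_i(\xi_x))_i$ is a local diffeomorphism at $0\in\fp$.
\item[(S2)] If $a(\xi')\neq0$ and $f(\xi')=f(\xi)$ for all $f\in\cB_0$, then $\xi'=\alpha_\lambda\xi$ for some $\lambda\in\R^*$.
\end{enumerate}
\end{dfn}

\begin{theorem}\label{t:crit}
If $G$ is separating and $Q$ is even, then $\nu(G)$ is $1$ or $2$.
\end{theorem}

The proof takes the rest of the section. We assume that $G$ is separating.

\paragraph{Generic representations.} By (S1), generic orbits in $\fa^*$ have dimension $p$, so their stabilisers in $\fg/\fa$ are trivial. Apply the cross-section theorem for unipotent actions \cite[Theorem 3.1.6]{CG} with a homogeneous basis. It gives a nonempty Zariski open set $O\subset\fa^*$, invariant under $G$ and all dilations, and a dilation invariant submanifold $C\subset O$ such that $(x,\xi)\mapsto\xi_x$ is a diffeomorphism $\fp\times C\to O$.

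Fix a nonzero $z\in\widehat{\fg}_r$. After shrinking $O$, we may assume that $z$ vanishes nowhere on $O$ and that each orbit in $O$ meets $\{\rho\neq0\}$. Put
\[
\Omega=\{v\in C:|z(v)|=1\}.
\]
This is a manifold with the involution $\alpha_{-1}$, and $C\cong\R_+\times\Omega$.

For $v\in\Omega$, let $\pi_v$ be the representation induced from the character $v$ of $\exp\fa$. It acts on $L^2(\fp)$. A polynomial $f\in\cU(\fa)$ acts as multiplication by $f(v_x)$, and $X\in\fp$ acts as the derivative along $X$ plus a polynomial. Since $\fp\times C\cong O$, the family $\pi_v\circ\alpha_t$ identifies $I_O$ with $C_0(\R_+\times\Omega,\cK)$; see \cite{Gr}.

For $V\subset\Omega$ open, let $O_V\cong\fp\times\R_+\times V$ be its saturation under $G$ and positive dilations, and write $\Sigma_V=\Sigma_{O_V}$. By (A2), $\Sigma_V$ is separable and of type I, with Hausdorff spectrum $V$. So $\pi_v(\Sigma_V)=\cK$ for $v\in V$, and $v\mapsto\|\pi_v(b)\|$ is continuous on $V$ for each $b\in\Sigma_V$.

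\paragraph{Intertwiners.} Let $\pi=\pi_v$. Let $\tau$ be a representation of $G$ in which $\Delta$ is bounded below by a positive constant. Let $T$ be a bounded operator such that $T\pi(k_Y)=\tau(k_Y)T$ for all $Y\in\fg_2$. On smooth vectors of $\pi$ put
\[
S=\Delta^{-1/2}\,T\,\Delta^{1/2}.
\]
For $q\in\R\Delta+\widehat{\fg}_2$, the bounded self-adjoint operator $\Delta^{-1/2}q\Delta^{-1/2}$ is intertwined by $T$. Hence, for smooth vectors $u$ of $\pi$ and $w$ of $\tau$,
\begin{equation}\label{e:S1}
\langle Su,qw\rangle=\langle T\Delta^{-1/2}qu,\Delta^{1/2}w\rangle .
\end{equation}

In either representation, let $\cD$ be the span of the vectors $\phi u$, where $u$ is smooth and $\phi\in C_c^\infty(\{a\neq0\})$ acts through the spectral measure. Since
\[
X_j(\phi u)=\phi X_ju+(\partial_j\phi)u,
\]
these vectors are smooth, and $\cU(\fg)[a^{-1}]$ acts on $\cD$. The closure of $\cD$ is $(\ker a)^\perp$.

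Apply \eqref{e:S1} to the triples $(a^{-1}qu,\,a,\,a^{-1}w)$ and $(u,\,q,\,a^{-1}w)$. The right sides agree, so $\langle Sa^{-1}qu,w\rangle=\langle Su,qa^{-1}w\rangle$ for $u\in\cD_\pi$ and $w\in\cD_\tau$. By iteration,
\begin{equation}\label{e:S2}
\langle S\beta u,w\rangle=\langle Su,\beta^*w\rangle,\qquad\beta\in\cB,\ u\in\cD_\pi,\ w\in\cD_\tau .
\end{equation}

\begin{lem}\label{l:disjoint}
If the spectrum of $\tau$ meets none of the orbits of the points $\alpha_\lambda v$, $\lambda\in\R^*$, then $T=0$.
\end{lem}
\begin{proof}
Fix smooth vectors $u$ and $w$. We have $\|\Delta^{1/2}\phi u\|^2=\sum\|X_j\phi u\|^2$. So the bilinear form $(\phi,\psi)\mapsto\langle S\phi u,\bar\psi w\rangle$ is continuous on test functions, and defines a distribution $\kappa$ on $\{a\neq0\}\times\{a\neq0\}$. It is supported in the product of the spectra of $\pi$ and $\tau$. By \eqref{e:S2},
\[
\big(f(\xi)-f(\xi')\big)\,\kappa(\xi,\xi')=0\qquad\text{for all }f\in\cB_0 .
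\]
By (S2) and the hypothesis, $\kappa$ vanishes on $\{\rho\neq0\}\times\{a\neq0\}$.

Let $\cD'\subset\cD_\pi$ be the span of the vectors $\phi u$ with $\phi$ supported in $\{\rho\neq0\}$. We have shown that for $u\in\cD'$ the vector $Su$ is orthogonal to $\cD_\tau$, hence lies in $\ker a$. Now \eqref{e:S1} with $q=a$ gives $T\Delta^{-1/2}au=0$.

We have $a\cD'=\cD'$. This space is dense in $L^2(\fp)$, because $\rho$ restricts to a nonzero polynomial on the orbit of $v$. As $\Delta^{-1/2}$ is bounded with dense range, $T=0$.
\end{proof}

\begin{lem}\label{l:comm}
The commutant of $\pi_v(\cA)$ is commutative.
\end{lem}
\begin{proof}
Take $\tau=\pi$ above. If $\alpha_{-1}v=v$, then $\alpha_{-1}(v_x)=v_{-x}$, and the operator $Ju(x)=u(-x)$ implements $\alpha_{-1}$. It commutes with $\cA$, $\cB$, $a$ and $\Delta$. If $\alpha_{-1}v\neq v$, all terms containing $J$ below are to be omitted. We show that $T$ is a linear combination of $1$ and $J$.

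Let $U\subset U_a\subset\fp$ be the open sets where $\rho(v_x)\neq0$ and where $a(v_x)\neq0$. They have full measure and finitely many components. By \eqref{e:S2}, $S$ commutes with $\cB$ as an operator from $C_c^\infty(U)$ to distributions on $U_a$. So its Schwartz kernel on $U_a\times U$ is annihilated by $f(v_{x'})-f(v_x)$ for every $f\in\cB_0$.

By (S2), at a point $(x',x)$ of the support we have $v_{x'}=\alpha_\lambda v_x$. As $z$ is a nonzero constant on the orbit, $\lambda=\pm1$. Hence $x'=x$, or else $\alpha_{-1}v=v$ and $x'=-x$. In the second case all elements of $\cB_0$ are even functions of $x$, so $0\notin U$ by (S1), and the two graphs are disjoint.

By (S1), the functions $f_i(v_{x'})-f_i(v_x)$ are local defining functions of these graphs. Therefore
\[
S=m_1+m_2J\quad\text{on }C_c^\infty(U),
\]
for some distributions $m_1,m_2$ on $U$. Each of the two terms commutes with the operators $L_{f_i}$ of \eqref{e:Lf}, whose first order parts span the tangent space. So $m_1$ and $m_2$ are locally constant on $U$. In particular they are bounded.

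Equation \eqref{e:S1} with $q=a$ now gives $T\Delta^{-1/2}au=\Delta^{-1/2}(m_1+m_2J)au$ for $u\in C_c^\infty(U)$. By density,
\[
T\Delta^{-1/2}=\Delta^{-1/2}(m_1+m_2J).
\]
Taking adjoints shows that $\bar m_1+J\bar m_2$ preserves the domain of $\Delta^{1/2}$. This domain contains $C_c^\infty(\fp)$ and is contained in $H^1_{\mathrm{loc}}(\fp)$. Applying the operator to test functions supported in small balls, we find that $m_1,m_2\in H^1_{\mathrm{loc}}(\fp\setminus\{0\})$. They take finitely many values and $p\geq2$, so they are constant. Thus $T=m_1+m_2J$.
\end{proof}

\paragraph{From representations to elements.} What follows is an argument of Stone--Weierstrass type. We use the following extension theorem \cite[2.10.2]{Di}. A representation of a $C^*$-subalgebra is contained in the restriction of a representation of the whole algebra, and the latter may be taken irreducible if the former is.

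\begin{lem}\label{l:nondeg}
Let $V\subset\Omega$ be open and invariant under $\alpha_{-1}$, and let $v\in V$. Then $\cJ_V:=\cA\cap\Sigma_V$ acts nondegenerately in $\pi_v$.
\end{lem}
\begin{proof}
Let $\mathcal L$ be the subspace annihilated by $\cJ_V$. It is invariant under $\cA+\C1$. Both $\cA$ and $\Sigma_V$ vanish in the nontrivial characters of $G$, so $(\cA+\C1)\cap\Sigma_V=\cJ_V$. Thus $\mathcal L$ carries a representation of a unital subalgebra of $\Sigma/\Sigma_V$.

Extend it to a representation of $\Sigma/\Sigma_V$ on a separable Hilbert space containing $\mathcal L$. By Lemma \ref{l:app}, the extension comes from a representation $\tau$ of $G$ with $\tau(\Delta)\geq1$ and with spectrum outside $O_V$. The projection onto $\mathcal L$, followed by the inclusion of $\mathcal L$ in the space of $\tau$, intertwines the $k_Y$. Lemma \ref{l:disjoint} gives $\mathcal L=0$.
\end{proof}

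\begin{proof}[Proof of Theorem \ref{t:crit}]
Put $\cJ=\cJ_\Omega$. It acts by compact operators in each $\pi_v$, so $\pi_v|_{\cJ}$ is a direct sum of irreducible representations. Every irreducible representation $\sigma$ of $\cJ$ occurs in some $\pi_v$, by the extension theorem.

If $\sigma$ occurs in $\pi_v$ and $V$ is open and invariant, Lemma \ref{l:nondeg} shows that $\sigma(\cJ_V)\neq0$ exactly when $v\in V$. So $\sigma\mapsto\{v,\alpha_{-1}v\}$ is a well defined continuous map from the spectrum of $\cJ$ to $\Omega/\alpha_{-1}$. By the Dauns--Hofmann theorem \cite[4.4.8]{Pe}, $\cJ$ is stable under multiplication by bounded continuous $\alpha_{-1}$-invariant functions on $\Omega$.

Choose a nonempty open set $V_0\subset\Omega$ which is either disjoint from $\alpha_{-1}V_0$ or fixed pointwise by $\alpha_{-1}$. A nonzero $C^*$-algebra of type I has a nonzero ideal with continuous trace \cite[4.5.5]{Di}. So we may assume that $\Sigma_{V_0}$ has continuous trace.

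Take $v_0\in V_0$. By Lemmas \ref{l:comm} and \ref{l:nondeg}, $\pi_{v_0}(\cJ)$ is a nondegenerate algebra of compact operators with commutative commutant. It therefore contains a projection of rank one, say $\pi_{v_0}(b)$ with $b=b^*\in\cJ$. For $v$ in a small ball $V\subset V_0$ around $v_0$ we have $\|\pi_v(b^2-b)\|<1/5$.

Let $h$ be a continuous function equal to $0$ below $1/3$ and to $1$ above $2/3$. Then $P(v)=\pi_v(h(b))$ is a projection for $v\in V$. In an algebra with continuous trace, the rank of such a field of projections is locally constant. So each $P(v)$ has rank one.

Extend $\phi\in C_0(V)$ to an invariant function $\tilde\phi$ on $\Omega$ which vanishes outside $V\cup\alpha_{-1}V$. Then $j(\phi)=\tilde\phi\,h(b)$ defines a $*$-homomorphism $j:C_0(V)\to\cA$. Let $j_+$ be its component in $\Sigma_V$. Since $\alpha_{-1}$ fixes $\cA$, either $j=j_+$, or $j$ is the orthogonal sum of $j_+$ and $\alpha_{-1}\circ j_+$.

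By Lemma \ref{l:bott}, $\partial\circ j_{+*}$ maps onto $K_d(C^*G)\cong K_d(C_0(\fg^*))\cong\Z$. On this group $\alpha_{-1}$ acts by the sign of its determinant, which is $(-1)^Q=1$. So the image of $\partial\circ j_*$ is $\Z$ or $2\Z$.
\end{proof}

\section{Separating groups}\label{s:sep}

\paragraph{Metabelian groups.} Let $\fg$ be of type (b), and write $\zeta_X=\zeta([X,\cdot])\in\fg_2^*$. Injectivity of $X\mapsto\zeta_X$ forces $n\geq3$. The next lemma uses Kuranishi's argument for two-generation \cite{Ku}.

\begin{lem}\label{l:irr}
There is $\eta\in\fg_2^*$ such that only scalars commute with $\omega_\eta$ and with all the $\omega_{\zeta_X}$.
\end{lem}
\begin{proof}
The map $\eta\mapsto\omega_\eta$ identifies $\fg_2^*$ with $\mathfrak{so}(n)$. The $\omega_{\zeta_X}$ form a subspace of dimension $n$. It contains an element $\omega'$ with a nonzero component in each simple ideal; for $n=4$ this is because the two ideals have dimension $3$.

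The conjugates of a root vector span a simple ideal of the complexification. So, for a generic maximal torus, all root components of $\omega'$ are nonzero. Choose $\omega_\eta$ in the Lie algebra of this torus, such that the roots take distinct nonzero values on it. The complex Lie algebra generated by $\omega_\eta$ and $\omega'$ then contains all root spaces. Hence these two elements generate $\mathfrak{so}(n)$, whose commutant consists of scalars.
\end{proof}

\begin{prop}\label{p:meta}
A Carnot group of type (b) is separating.
\end{prop}
\begin{proof}
Take $\fa=[\fg,\fg]$ and $\fp=\fg_1$. For $\xi\in\fa^*$, consider the polynomial map
\[
b_\xi:\fg_1\to\fg_2^*,\qquad b_\xi(x)=\xi_x|_{\fg_2}.
\]
The operators $\ad x$ commute on $\fa$, so the elements $(\ad x)^kY$ with $Y\in\fg_2$ span $\fg_{k+2}$. Hence $b_\xi$ determines $\xi$. Also $b_{\alpha_\lambda\xi}(x)=\lambda^2b_\xi(\lambda x)$.

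\emph{Coordinates.} Let $\xi^0=(\eta,\zeta,0,\dots,0)$, with $\eta$ from Lemma \ref{l:irr}. Then $b_{\xi^0}(x)=\eta+\zeta_x$. Adding some $\zeta_X$ to $\eta$ if necessary, we may assume $\eta\neq0$. Choose $a$ with $a(\xi^0)\neq0$, and put $\theta_Y=\widehat Y/a\in\cB_0$ for $Y\in\fg_2$. On the orbit of $\xi^0$ the gradients $\nabla\widehat Y$ are constant, and
\[
\Gamma_a(\theta_Y,\theta_Y)=a^{-3}\,|\nabla\widehat Y-\theta_Y\nabla a|^2 .
\]

Suppose that the derivatives along $X\in\fg_1$ of all the $\theta_Y$ and all the $\Gamma_a(\theta_Y,\theta_Y)$ vanish at $\xi^0$. The first condition says that $\zeta_X=\mu\eta$ for some $\mu\in\R$. The second then reads $-3\mu\,\Gamma_a(\theta_Y,\theta_Y)(\xi^0)=0$. The first condition alone is satisfied on at most a line of vectors $X$, so some $\nabla\theta_Y(\xi^0)$ is nonzero. Hence $\mu=0$ and $X=0$.

We can therefore choose real $f_1,\dots,f_n\in\cB_0$ such that
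\[
\delta=\det\big(\Gamma_a(f_i,f_j)\big)\in\cB_0
\]
is nonzero at $\xi^0$. The conclusion of Lemma \ref{l:irr} for the pair $(\eta,\zeta)$ is a rank condition on a linear system. So it is implied by the nonvanishing of a minor, which is a homogeneous polynomial in $(\xi|_{\fg_2},\xi|_{\fg_3})$ and is nonzero at $\xi^0$. Let $\rho$ be the product of $a$, this minor, and the polynomial $a^N\delta$, for $N$ large. Then (S1) holds.

\emph{The magnetic field.} Put $\cR=\cB_0[\delta^{-1}]$ and $v_i=a^{-1}\nabla f_i$. On each orbit, $v_i$ is the gradient of $f_i$ for the positive or negative definite metric $a\,dx^2$. As a derivation it is $\Gamma_a(f_i,\cdot)$, so it preserves $\cR$. Inverting the matrix $\Gamma_a(f_i,f_j)$ shows that the coordinate fields $\partial/\partial f_i$ along the orbits also preserve $\cR$. It shows as well that
\[
[v_i,v_j]=\sum_kc_{ij}^kv_k,\qquad\text{with }\delta c_{ij}^k\in\cB_0\text{ real}.
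\]

Write $X_v=\sum_lv^lX_l$, and $\omega(v,v')=\sum_{l,m}v^lv'^m\widehat{[X_l,X_m]}$. By \eqref{e:Lf}, $L_{f_i}=X_{v_i}+h_i$, where $h_i$ is a real function. Hence
\[
[L_{f_i},L_{f_j}]=X_{[v_i,v_j]}+\sqrt{-1}\,\omega(v_i,v_j)+v_i(h_j)-v_j(h_i).
\]
So the element $\delta[L_{f_i},L_{f_j}]-\sum_k\delta c_{ij}^kL_{f_k}$ of $\cB$ is a function, and its imaginary part is $\delta\,\omega(v_i,v_j)$. Since $\cB_0$ is stable under conjugation, $\omega(v_i,v_j)\in\cR$.

\emph{Separation.} Let $\xi$ and $\xi'$ be as in (S2). Then $\delta(\xi')=\delta(\xi)\neq0$, and every element of $\cR$ has the same value at $\xi$ and $\xi'$. The $f_i$ are coordinates on both orbits near these points. So there is a local analytic diffeomorphism $\Phi$ of $\fg_1$, fixing $0$, such that $f_i(\xi'_{\Phi(x)})=f_i(\xi_x)$ for all $i$. For $f\in\cR$, the Taylor coefficients of $f$ in these coordinates are values of elements of $\cR$. Therefore
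\[
f(\xi'_{\Phi(x)})=f(\xi_x)\qquad\text{for all }f\in\cR\text{ and }x\text{ near }0 .
\]

Apply this first to $\Gamma_a(f_i,f_j)$. It shows that $\Phi$ is an isometry for the metrics $a\,dx^2$ on the two orbits. Thus $d\Phi(x)=\mu(x)R(x)$, with $\mu>0$ and $R$ orthogonal, and $a(\xi_x)=\mu(x)^2a(\xi'_{\Phi(x)})$. Next, the functions $\theta_Y$ give
\begin{equation}\label{e:conf}
b_\xi(x)=\mu(x)^2\,b_{\xi'}(\Phi(x)).
\end{equation}
Finally, $\Phi$ carries each $v_i$ to $v_i$. So the functions $\omega(v_i,v_j)$ give
\begin{equation}\label{e:rot}
\omega_{b_\xi(x)}=\mu(x)^2R(x)^{-1}\omega_{b_{\xi'}(\Phi(x))}R(x)=R(x)^{-1}\omega_{b_\xi(x)}R(x).
\end{equation}

As $n\geq3$, Liouville's theorem says that the conformal map $\Phi$ is either a similarity or of the form
\[
\Phi(x)=c+c'R_0\frac{x-x_0}{|x-x_0|^2},\qquad\text{with }\mu(x)=\frac{c'}{|x-x_0|^2},
\]
where $R_0$ is orthogonal and $c'>0$. In the second case, \eqref{e:conf} extends by analyticity to
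\[
c'^2\,b_{\xi'}(\Phi(x))=|x-x_0|^4\,b_\xi(x)\qquad\text{for all }x\neq x_0.
\]
The left side is bounded as $x\to\infty$, while the right side is a nonconstant polynomial. This is impossible.

So $\Phi(x)=\mu Rx$ with $\mu$ and $R$ constant. By \eqref{e:rot} and its first derivatives at $0$, the map $R$ commutes with the endomorphisms of Lemma \ref{l:irr} attached to $(\xi|_{\fg_2},\xi|_{\fg_3})$. Since $\rho(\xi)\neq0$, we get $R=\pm1$. With $\lambda=\pm\mu$, equation \eqref{e:conf} becomes $b_\xi(x)=\lambda^2b_{\xi'}(\lambda x)$. Hence $\xi=\alpha_\lambda\xi'$.
\end{proof}

\paragraph{Triangular matrices.} For $\mathfrak n(4)$ the orbits have dimension two, and Liouville's theorem is not available. A direct computation replaces it.

\begin{prop}\label{p:n4}
The Carnot group with Lie algebra $\mathfrak n(4)$ is separating, for every metric.
\end{prop}
\begin{proof}
Let $\fa$ be the span of the matrix units $E_{23},E_{13},E_{24},E_{14}$. Choose the orthonormal basis so that $X_3\in\R E_{23}$, and let $\fp$ be the span of $X_1$ and $X_2$. Put
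\[
y_0=\widehat X_3,\qquad y_1=\partial_1y_0,\qquad y_2=\partial_2y_0,\qquad z=\widehat E_{14}.
\]
These are linear coordinates on $\fa^*$, of degrees $1,2,2,3$, and $\Delta=-X_1^2-X_2^2+y_0^2$. For $j,k\in\{1,2\}$ we have $\partial_jy_k=s_{jk}z$, where $(s_{jk})$ is an invertible real matrix. Denote its columns by $s_1,s_2$.

Take $a=y_1$, and put $\theta=y_2/a\in\cB_0$ and $w=z^2/a^3$. Then
\[
\Gamma_a(\theta,\theta)=w\,|s_2-\theta s_1|^2 .
\]
So $\theta$ and $\Gamma_a(\theta,\theta)$ are coordinates along the orbits wherever $az\neq0$, which gives (S1). It also follows that $w$ lies in the fraction field $\cF$ of $\cB_0$.

Commutation with an element of $\cB_0$ lowers the order in $X_1,X_2$, so it is locally nilpotent on $\cB$. Hence $\cB'=\cF\cB$ is an algebra. A rational function belongs to $\cB'$ only if it belongs to $\cF$.

Put $T_j=za^{-2}X_j$ for $j=1,2$. Formula \eqref{e:Lf} gives the following elements of $\cB'$:
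\[
L_\theta=\sum_j(s_{j2}-\theta s_{j1})T_j-w\langle s_1,s_2-\theta s_1\rangle,\qquad
L_w=-3w\sum_js_{j1}T_j+6w^2|s_1|^2 .
\]
Since $s_1$ and $s_2$ are independent, $T_1,T_2\in\cB'$. Next,
\[
T_j^2=w\,a^{-1}X_j^2-2s_{j1}wT_j ,
\]
so $a^{-1}X_j^2\in\cB'$. Adding these two elements to $a^{-1}\Delta$ shows that $y_0^2/a\in\cF$. Finally,
\[
[T_1,y_0^2/a]=2y_0z/a^2-s_{11}w\,y_0^2/a ,
\]
so $y_0z/a^2\in\cF$.

Write $w$ and $y_0z/a^2$ as quotients of elements of $\cB_0$. Let $\rho$ be the product of the two denominators, of $z$, and of a large power of $a$. If $\xi$ and $\xi'$ are as in (S2), then $\theta$, $z^2/a^3$ and $y_0z/a^2$ have the same values at $\xi$ and $\xi'$. In particular $z(\xi')\neq0$. With $\lambda=(z(\xi')/z(\xi))^{1/3}\in\R^*$, these three equalities say that $\xi'=\alpha_\lambda\xi$.
\end{proof}

\section{The index of sub-Laplacians}\label{s:index}

\paragraph{Step two.} The existence statement below extends the contact and polycontact cases of \cite{BvE,GK}. The vanishing statement uses the homotopy $t\gamma$ of \cite{GH}.

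\begin{prop}\label{p:two}
\begin{enumerate}
\item If $G$ has step two and some $\omega_\eta$ is invertible, then $\nu(G)=1$.
\item If $M$ has step two and no $\omega_\eta$ is invertible at any point, then $[D_\gamma]=0$ for every $H$-elliptic sub-Laplacian.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\pm\sqrt{-1}\lambda_j(\eta)$, with $\lambda_j(\eta)>0$, be the nonzero eigenvalues of $\omega_\eta$. Their sum $\lambda(\eta)=\sum_j\lambda_j(\eta)$ is a norm on $\fg_2^*$. The irreducible representations with central character $\eta\neq0$ are parametrised by $u\in\ker\omega_\eta$. In such a representation $\Delta$ is a harmonic oscillator, with eigenvalues
\[
\mu=|u|^2+\sum_j(2n_j+1)\lambda_j(\eta),\qquad n_j=0,1,2,\dots
\]
On the eigenspace of $\mu$ we have $k_Y=\eta(Y)/\mu$. In characters, $k_Y=0$. So the $k_Y$ commute, and their joint spectrum is the closure of the set of points $\eta/\mu$.

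In part 2 this joint spectrum is, at every point of $M$, the whole ball $\{\lambda\leq1\}$. If $1+k_\gamma$ is invertible, so is $1+k_{t\gamma}$ for $t\in[0,1]$. Hence $[D_\gamma]=0$.

In part 1, let $V$ be a small ball in the sphere $\{\lambda=1\}$ around a point where $\omega_\eta$ is invertible. For $v\in V$, the lowest eigenvalue of $\Delta$ is $1$. It is simple, and the others exceed $1+\epsilon$ for a fixed $\epsilon>0$. Choose $\psi\in C_c(\,](1+\epsilon)^{-1},2[\,)$ with $\psi(1)=1$.

For $\phi\in C_0(V)$, let $j(\phi)\in\cA$ be obtained by applying the function $tv\mapsto\psi(t)\phi(v)$ to the commuting family $(k_Y)$. It acts as $\phi(v)$ times the ground state projection in the representation with central character $v\in V$, and vanishes in representations with central character outside $\R_+V$. Now apply Lemma \ref{l:bott} with $\fa=\fg_2$ and $O=\R_+V$. Its hypothesis on $I_O$ is the Stone--von Neumann theorem.
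\end{proof}

\paragraph{Proof of the Main Theorem.} If $Q$ is odd, use Proposition \ref{p:parity}. Suppose that $Q$ is even, and let $G$ be the osculating group at the given point. In case (a), $\nu(G)=1$ by Proposition \ref{p:two}. In cases (b) and (c), $G$ is separating by Propositions \ref{p:meta} and \ref{p:n4}, so $\nu(G)\in\{1,2\}$ by Theorem \ref{t:crit}. Proposition \ref{p:local} gives the remaining assertions.\qed

\begin{examps}
Let $n\geq3$. For the free nilpotent algebra on $n$ generators, the map $\zeta\mapsto(x\mapsto\omega_{\zeta_x})$ identifies $\fg_3^*$ with the space $\mathcal Z$ of closed $2$-forms on $\R^n$ with linear coefficients. Closedness is the Jacobi identity. The form
\[
\sum_{j\in\Z/n}x_j\,dx_j\wedge dx_{j+1}
\]
is closed and vanishes only at the origin. So the injectivity condition in (b) holds on a nonempty Zariski open subset of $\mathcal Z$.
\begin{enumerate}
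\item \emph{Every step.} The free metabelian algebra on $n$ generators of step $r\geq3$ has $\fg_3^*=\mathcal Z$, so it is of type (b). It has integer structure constants, and hence closed nilmanifolds. For $2\leq k\leq r$ we have $\dim\fg_k=(k-1)\binom{n+k-2}{k}$ by \cite{Ch}, so $Q\equiv n$ modulo $2$. Thus these nilmanifolds carry a sub-Laplacian of nonzero index exactly when $n$ is even.

\item \emph{Generic structures of step three.} An algebra of step three with $\fg_2=\Lambda^2\fg_1$ is given by a nonzero subspace $\fg_3^*\subset\mathcal Z$. It is of type (b) for a generic subspace of any given dimension. Here $Q=n^2+3\dim\fg_3$. So a sub-Laplacian of nonzero index exists exactly when $n+\dim\fg_3$ is even. Rational subspaces give nilmanifolds. The smallest case has $(\dim\fg_1,\dim\fg_2,\dim\fg_3)=(3,3,1)$ and $Q=12$.

In rank two and step three the index always vanishes by \cite{GH}. Together with Proposition \ref{p:two}, this settles the existence question for generic structures of step at most three.

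\item \emph{Flags.} On the manifold of complete flags in $\R^4$, and on any closed regular parabolic geometry modelled on it, every even integer is the index of an $H$-elliptic sub-Laplacian.
\end{enumerate}
\end{examps}

\appendix
\section{Symbols of order zero}\label{s:app}

Let $G\to X$ be a bundle of Carnot groups. Let $\Psi(G)$ be the closure, in the multiplier algebra of $C^*G$, of the symbols of order zero of \cite[Appendix A]{Mo1}. The algebra $\Sigma(G)$ and the map $\partial$ are defined by the extension
\begin{equation}\label{e:ext}
0\to C^*G\to\Psi(G)\to\Sigma(G)\to0 .
\end{equation}
We use the following known facts.

\begin{enumerate}
\item[(A1)] \cite{Ew1,Ew2,FF} The algebra $\Sigma(G)$ is a continuous field over $X$ with fibres $\Sigma(G_x)$. In particular, invertibility is an open condition in $x$; compare \cite[Proposition 1.3]{Mo1}. For a single group, $\Sigma(G)$ is the closure of the convolution operators by homogeneous distributions of degree $-Q$ that are smooth off the identity. These are multipliers of the kernel of the trivial representation of $C^*G$, fixed by positive dilations. So any representation of $G$ without invariant vectors extends to $\Sigma(G)$. If $\chi$ is a smooth function equal to $0$ near $0$ and to $1$ near $+\infty$, then $\sigma\chi(\Delta)\in\Psi(G)$ is a lift of $\sigma\in\Sigma(G)$.

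\item[(A2)] \cite[Section 5]{FF}, \cite[Proposition 8.4]{Ew1} For a single group, $\Sigma(G)$ is separable and of type I. Extension of representations gives a homeomorphism from $(\widehat G\setminus\{1\})/\R_+$ onto its spectrum.

\item[(A3)] \cite{Fo,FF,DH2} In any representation, $\Delta$ is essentially self-adjoint on smooth vectors. In a nontrivial irreducible representation, its spectrum is a discrete subset of $\R_+$. For $\psi\in C_0([0,\infty[)$ one has $\psi(\Delta)\in C^*G_x$. The operator $(1+\nabla_H^*\nabla_H)^{-1/2}$ belongs to the calculus and has principal symbol $\Delta^{-1/2}$. In particular $k_Y\in\Sigma(G)$.

\item[(A4)] \cite{DH1,Ew2,GK}, \cite[Section 4]{Mo1} An operator of order zero on a Carnot manifold is $H$-elliptic if and only if its principal symbol $\sigma$ is invertible over $\Sigma(G)$. Its index is then $\Ind_{AS}\Ind_G^{-1}\partial[\sigma]$. Its $K$-homology class is $\mathrm{PD}(\partial[\sigma])$, where $\mathrm{PD}:K_0(C^*G)\to K_0(M)$ is an isomorphism. Multiplication on both sides by $(1+\nabla_H^*\nabla_H)^{-1/2}$ reduces $D_\gamma$ to order zero, and preserves $H$-ellipticity, the index and the class.
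\end{enumerate}

\begin{lem}\label{l:app}
Let $G$ be a single Carnot group, and let $O\subset\fa^*$ be as in Section \ref{s:generic}. Every unital representation of $\Sigma/\Sigma_O$ on a separable Hilbert space is the extension of a representation $\tau$ of $G$ with $\tau(\Delta)\geq1$ and with spectrum in $\fa^*\setminus O$.
\end{lem}
\begin{proof}
By (A2), the given representation is a direct integral of irreducible representations of $\Sigma$. Each of them corresponds to a dilation class of nontrivial irreducible representations of $G$ with spectrum outside $O$.

By (A3), each dilation class contains exactly one representation in which the lowest eigenvalue of $\Delta$ is $1$. These representations form a Borel subset of $\widehat G$, because $\pi\mapsto\|\pi((1+\Delta)^{-1})\|$ is lower semicontinuous. A Borel bijection between standard Borel spaces has a Borel inverse, so this choice is a Borel section. Let $\tau$ be the direct integral of the chosen representations. Its spectrum lies in the closed set $\fa^*\setminus O$.
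\end{proof}

\end{document}
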